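# A necessary and sufficient condition for Lévy's quadratic variation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all deterministic sequences of partitions along which the quadratic variation of Brownian motion converges almost surely. They are the sequences that carry a majorizing measure for the Hausdorff distance. The same criterion holds for fractional Brownian motion exactly when $H\le 1/2$, and in that range we also characterize convergence for every power $r>2$. For all $H\in(0,1)$ and $r>0$, we prove convergence along every nested sequence and under the sharp mesh condition $o(1/\log n)$.

## 1. Introduction and results

A *partition* $\pi$ is a finite subset of $[0,1]$ containing $0$ and $1$. We write $I\in\pi$ for its closed intervals, $|\pi|$ for its mesh and $\#\pi$ for its number of points. For $I=[s,t]$, put $f(I)=f(t)-f(s)$.

Let $X$ be fractional Brownian motion with index $H\in(0,1)$, and let $g$ be a standard normal variable. Set
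$$\xi_I=\frac{X(I)}{|I|^H},\qquad V_r(\pi)=\sum_{I\in\pi}|I|\,|\xi_I|^r,\qquad m_r=E|g|^r .$$
Thus $V_{1/H}(\pi)=\sum|X(I)|^{1/H}$, which for $H=1/2$ is the Brownian quadratic variation.

Throughout, $(\pi_n)$ is a deterministic sequence with $|\pi_n|\to0$. We call it **$(H,r)$-good** if $V_r(\pi_n)\to m_r$ almost surely.

### Previous results

Lévy [7] proved that nested sequences are $(\frac12,2)$-good. Dudley [4] proved the same when $|\pi_n|=o(1/\log n)$. Fernandez de la Vega [5] showed that $o$ cannot be replaced by $O$. Neither Lévy's nor Dudley's condition is necessary, and neither implies the other.

Mesh conditions for other Gaussian processes and powers were obtained by Klein and Giné [6], Marcus and Rosen [8], Shao [10] and Norvaiša [9]. For fractional Brownian motion, [9, Corollary 3] gives the sufficient condition
$$|\pi_n|^{\min(1,2/r)-(2H-1)_+}\log n\to0,$$
provided $r>1$ and the exponent is positive. Viitasaari [14, Remark 4.2] asked whether the known conditions for fractional quadratic variation are optimal.

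Recently, Cont [2] proved that $V_{1/H}$ converges uniformly over shifted uniform grids. Das and Schied [3] proved analogues of the theorems of Lévy and Dudley for Schauder series with random signs. To my knowledge, no characterization of the good sequences was known, even for Brownian motion.

### The criterion

Let $d$ be the Hausdorff distance between partitions, viewed as subsets of $[0,1]$.

**Condition (M).** There are $p_m\ge0$ with $\sum_m p_m\le1$ such that
$$\lim_{n\to\infty}\int_0^{|\pi_n|}\log\frac1{P_n(\varepsilon)}\,d\varepsilon=0,\qquad\text{where }P_n(\varepsilon)=\sum_{m:\ d(\pi_m,\pi_n)\le\varepsilon}p_m .$$

**Theorem 1.** *The Brownian quadratic variation along $(\pi_n)$ converges almost surely to $1$ if and only if (M) holds. More generally, for every $H\le1/2$, the sequence is $(H,2)$-good if and only if (M) holds.*

Let $N(\varepsilon)$ be the least number of terms $\pi_m$ such that every $\pi_n$ is within distance $\varepsilon$ of one of them.

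**Corollary 2.** *We have*
$$\int_0^1\log N(\varepsilon)\,d\varepsilon<\infty\ \Longrightarrow\ \mathrm{(M)}\ \Longrightarrow\ \lim_{\varepsilon\to0}\varepsilon\log N(\varepsilon)=0 .$$
*If $\sup_n|\pi_n|\,\#\pi_n<\infty$, the last condition is equivalent to (M).*

Taking $p_m=1/(2m^2)$ recovers Dudley's theorem. Nested sequences have $N(\varepsilon)\le1+1/\varepsilon$, which recovers Lévy's.

The two classical conditions in fact suffice for every index and every power.

**Theorem 3.** *Let $H\in(0,1)$ and $r>0$.*

1. *If $|\pi_n|=o(1/\log n)$, then $(\pi_n)$ is $(H,r)$-good.*
2. *Every nested sequence is $(H,r)$-good.*
3. *For every $\theta>0$ there is a sequence with $\limsup|\pi_n|\log n\le\theta$ along which $V_r$ almost surely fails to converge.*

So the optimal mesh exponent is always $1$. This answers Viitasaari's question and removes the restrictions on $r$ in [9].

### The main inequality

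Let $T_I$ be the symmetric tent function of height $1$ supported on $I$. A *sawtooth* is a finite sum $u=\sum_I w_IT_I$ over non-overlapping intervals in $[0,1]$, called its *teeth*, with heights $w_I>0$. Put
$$Q_u=\sum_I w_I\xi_I^2 .$$
A partition gives the sawtooth $u_\pi=\sum_{I\in\pi}|I|T_I=2\operatorname{dist}(\cdot,\pi)$. With $\|\cdot\|$ the supremum norm,
$$Q_{u_\pi}=V_2(\pi),\qquad \|u_\pi\|=|\pi|,\qquad \|u_\pi-u_{\pi'}\|=2d(\pi,\pi').$$

Talagrand's functional of a metric space $T$ is
$$\gamma_1(T)=\inf\ \sup_{t\in T}\sum_{n\ge0}2^n\operatorname{diam}A_n(t).$$
The infimum is over *admissible* sequences: increasingly fine partitions $\mathcal A_n$ of $T$, with $\mathcal A_0=\{T\}$ and at most $2^{2^n}$ cells in $\mathcal A_n$. Here $A_n(t)$ is the cell containing $t$.

For a set $\mathcal U$ of sawteeth, write
$$\gamma(\mathcal U)=\gamma_1(\mathcal U\cup\{0\},\|\cdot\|),\qquad w(\mathcal U)=\sup_{u\in\mathcal U}\sum_I w_I .$$

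**Theorem 4.** *Let $\mathcal U$ be a countable set of sawteeth. For every $H\in(0,1)$,*
$$E\sup_{u\in\mathcal U}|Q_u-EQ_u|\ge c\,\gamma(\mathcal U).\tag{1}$$
*For $H\le1/2$ and every $K\ge8$,*
$$E\sup_{u\in\mathcal U}|Q_u-EQ_u|\le C\big(K^{-H}w(\mathcal U)+K^{1+H}\gamma(\mathcal U)\big).\tag{2}$$
*The constants depend only on $H$. Inequality (2) also holds with $Q_u$ replaced by $\sum w_IG(\xi_I)^2$, for any $1$-Lipschitz $G$ with $|G(0)|\le2$.*

In particular, for $H\le1/2$ and any countable class $\mathcal P$ of partitions, $E\sup_{\mathcal P}V_2$ is comparable to $1+\gamma_1(\mathcal P,d)$.

### Higher powers

For $r>2$, let $q=r/(r-2)$. Let $\mathcal U_n(\eta)$ be the set of sawteeth $\sum_{I\in\pi_n}b_I|I|T_I$ with rational $b_I\ge0$ such that $\sum|I|b_I^q\le1$ and $\sum|I|b_I\le\eta$.

**Condition (M$_r$).** $\displaystyle\lim_{\eta\downarrow0}\lim_{N\to\infty}\gamma\Big(\bigcup_{n\ge N}\mathcal U_n(\eta)\Big)=0$.

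**Theorem 5.**

1. *For all $H\in(0,1)$ and $r\ge2$, every $(H,r)$-good sequence satisfies (M).*
2. *Let $H\le1/2$. For $r>2$, a sequence is $(H,r)$-good if and only if (M) and (M$_r$) hold. For $r<2$, (M) is sufficient.*
3. *There is a sequence satisfying (M) for which $\sup_nV_r(\pi_n)=\infty$ almost surely whenever $r>2$, and whenever $r=2$ and $H>1/2$.*

Thus, for each $r\ge2$, the good sequences are the same for all $H\le1/2$. The characterization covers the natural power $r=1/H$ throughout that range. Exact criteria for $H>1/2$ and for $r<2$ are not obtained here.

## 2. Tools

Constants $c,C>0$ may depend on $H$ and $r$ and may change from line to line. We use four published facts.

**(T1)** [12; 13, §1.3]. Up to universal factors, $\gamma_1(T)$ equals
$$\inf_\mu\sup_{t\in T}\int_0^\infty\log\frac1{\mu(B(t,\varepsilon))}\,d\varepsilon,$$
where $\mu$ ranges over probability measures on $T$. It is also comparable to the supremum of $\gamma_1(F)$ over finite $F\subset T$. An $L$-Lipschitz image of $T$ has $\gamma_1$ at most $CL\gamma_1(T)$.

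**(T2)** [11]. If the $Y_e$ are independent with density $\frac12e^{-|x|}$ and $T$ is a finite set of vectors, then $E\max_{t\in T}\sum_et_eY_e\ge c\,\gamma_1(T,\ell^\infty)$.

**(T3)** (Zero–one law and Fernique's theorem [1].) A supremum of countably many continuous seminorms of $X$ is either almost surely infinite or has all moments.

**(T4)** (Gaussian concentration [1].) Call a functional $\Psi$ of a Gaussian process *$\sigma$-Lipschitz* if a shift $h$ changes it by at most $\sigma$ times the Cameron–Martin norm of $h$. Then $\operatorname{Var}\Psi\le\sigma^2$ and $P(|\Psi-E\Psi|>t)\le2e^{-t^2/(2\sigma^2)}$.

The use of (T4) for power variations goes back to [8]. Suppose $\sqrt Z$ is $\sigma$-Lipschitz and $y\ge1$. Then $|\sqrt Z-\sqrt{EZ}|\le3\sigma\sqrt y$ with probability at least $1-2e^{-y}$. On that event,
$$|Z-EZ|\le\theta EZ+18\sigma^2y/\theta\qquad(0<\theta\le1).\tag{3}$$

For non-overlapping intervals in $[0,1]$,
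$$\operatorname{Var}\sum a_IX(I)\le2\sum a_I^2|I|^{\min(2H,1)}.\tag{4}$$
To see this, complete the family to a partition and bound the absolute row sums of the covariance matrix. For $H\le1/2$, the off-diagonal entries are nonpositive, so the row sum is $2|I|^{2H}-E[X(I)X(1)]\le2|I|^{2H}$. For $H>1/2$, they are positive, so the row sum is $E[X(I)X(1)]\le2|I|$.

By duality, every $h$ in the Cameron–Martin unit ball satisfies
$$\sum\frac{h(I)^2}{|I|^{\min(2H,1)}}\le2,\qquad |h(I)|\le|I|^H.\tag{5}$$
Finally, scaling gives, for every interval $J$,
$$E\sup_{s,t\in J}|X(t)-X(s)|^p\le C_p|J|^{pH}.\tag{6}$$

By (T1) and monotone convergence, it suffices to prove Theorem 4 for finite $\mathcal U$ containing $0$. We assume this in Sections 3 and 4.

## 3. The lower bound (1)

We test the quadratic form against pairs of hat functions with disjoint supports. Such a pair detects a tooth with one endpoint in each support. These tests determine a sawtooth up to uniform error, and they lead to a process of the type in (T2).

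Let $\Lambda(x)=(1-|x|)_+$ and $\varphi_{k,i}(t)=2^{-kH}\Lambda(2^kt-i)$, for $k\ge0$ and $i\in\mathbb Z$. Define
$$Q_u(f,f')=\sum_Iw_I|I|^{-2H}f(I)f'(I).$$
For a triple $e=(k,i,j)$ with $3\le j-i\le21$, put
$$c_e(u)=-Q_u(\varphi_{k,i},\varphi_{k,j})=\sum_{I=[s,t]}w_I(2^k|I|)^{-2H}\Lambda(2^ks-i)\Lambda(2^kt-j).$$

**Lemma 6.** *For any sawteeth $u,v$, we have $\|u-v\|\le C\sup_e|c_e(u)-c_e(v)|$.*

*Proof.* Call the supremum $\eta$. By symmetry, it suffices to show that $u\le v+C\eta$ on each tooth $I=[s,t]$ of $u$.

Choose $k$ with $8\le2^k|I|<16$. Put $x=2^ks$, $y=2^kt$ and $a=w_I(y-x)^{-2H}$, so that $w_I/256\le a\le w_I$. If $a\le72\eta$, the claim is immediate. Assume $a>72\eta$.

Consider the pairs $(i,j)$ with $|i-x|<3$ and $|j-y|<3$. There are at most $36$, and all satisfy $3\le j-i\le21$. A tooth contributing to any of the corresponding $c_{k,i,j}$ contains the midpoint of $I$ in its interior. Hence $I$ is the only contributing tooth of $u$, and at most one tooth of $v$ contributes.

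For the integers nearest to $x$ and $y$, we have $c_{k,i,j}(u)\ge a/4>\eta$. So a contributing tooth $J=[2^{-k}x',2^{-k}y']$ of $v$ exists, and $|x-x'|,|y-y'|<3/2$. With $a'=w_J(y'-x')^{-2H}$, all our pairs satisfy
$$c_{k,i,j}(u)=a\Lambda(x-i)\Lambda(y-j),\qquad c_{k,i,j}(v)=a'\Lambda(x'-i)\Lambda(y'-j).$$
Our pairs include all those for which either right-hand side is nonzero.

Recall that $\sum_i\Lambda(z-i)=1$ and $\sum_ii\Lambda(z-i)=z$. Summing the differences with weights $1$, $i-x$ and $j-y$ gives
$$|a-a'|\le36\eta,\qquad a'|x-x'|\le108\eta,\qquad a'|y-y'|\le108\eta.$$
Since $a'\ge a/2$ and $5<y'-x'<19$, it follows that $|w_I-w_J|\le C\eta$ and $\|T_I-T_J\|\le C\eta/w_I$. Therefore $w_IT_I\le w_JT_J+C\eta\le v+C\eta$. ∎

The next lemma is a Bessel inequality of the kind used for multilevel finite elements.

**Lemma 7.** *For every finitely supported signed measure $\nu$ of total mass zero,*
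$$\sum_{k,i}\Big(\int\varphi_{k,i}\,d\nu\Big)^2\le C\operatorname{Var}\int X\,d\nu .$$

*Proof.* The variance is a constant multiple of $\int|\hat\nu(\omega)|^2|\omega|^{-1-2H}d\omega$. Fix $k$ and let $f(x)=\int\Lambda(2^kt-x)\,\nu(dt)$. Then $|\hat f(y)|\le C(1+|y|)^{-2}|\hat\nu(2^ky)|$. Since $2-H>1$, Poisson summation, Parseval and Cauchy–Schwarz give
$$\sum_if(i)^2=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_m\hat f(y+2\pi m)\Big|^2dy\le C\int(1+|y|)^{2-H}|\hat f(y)|^2dy.$$
Consequently
$$\sum_i\Big(\int\varphi_{k,i}\,d\nu\Big)^2\le C\int2^{-k(1+2H)}(1+2^{-k}|\omega|)^{-2-H}|\hat\nu(\omega)|^2d\omega.$$
Since $2+H>1+2H$, the factors multiplying $|\hat\nu(\omega)|^2$ sum over $k$ to at most $C|\omega|^{-1-2H}$. ∎

*Proof of (1).* Only finitely many $c_e$ are nonzero on $\mathcal U$. Split these triples into $38$ classes according to $l=j-i$ and the parity of $\lfloor i/l\rfloor$. Within one class $\mathcal E$, no hat function occurs twice. Put
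$$Z=\sum_{e=(k,i,j)\in\mathcal E}(g_e\varphi_{k,i}+g'_e\varphi_{k,j}),$$
with independent standard normal coefficients.

By Lemma 7, the covariance of the relevant increments of $X$ dominates that of $cZ$. So these increments have the law of the increments of $cZ$ plus an independent centered Gaussian vector. Conditioning on $Z$ and applying Jensen's inequality gives
$$S:=E\max_u|Q_u-EQ_u|\ge c^2E\max_u|Q_u(Z,Z)-EQ_u(Z,Z)|.$$

Multiply each pair $(g_e,g'_e)$ by an independent random sign. This preserves the law of $Z$. Averaging the centered form over the signs leaves
$$D_u-2\sum_{e\in\mathcal E}c_e(u)g_eg'_e,$$
where $D_u$ depends only on the squares of the coefficients. Changing the sign of every $g'_e$ preserves $D_u$ and reverses the second term. Jensen's inequality and the triangle inequality therefore give
$$E\max_u\Big|\sum_{e\in\mathcal E}c_e(u)g_eg'_e\Big|\le CS.$$

The sum of two independent copies of $g_eg'_e$ has characteristic function $(1+t^2)^{-1}$, so it has the law of $Y_e$. Adding two copies and summing over the classes, we get
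$$E\max_u\sum_ec_e(u)Y_e\le CS .$$
By (T2) and Lemma 6, $\gamma(\mathcal U)\le CS$. ∎

## 4. The upper bound (2)

Call a tooth of $u$ and a tooth of $v$ *partners* if each contains the other's midpoint in its interior. A tooth has at most one partner.

**Lemma 8.** *Suppose $\|u-v\|\le\Delta$ with $\Delta>0$. Every tooth $I$ of $u$ with $w_I\ge4\Delta$ has a partner $J$. Moreover, $|w_I-w_J|\le\Delta$, and corresponding endpoints differ by at most $|I|\Delta/w_I$.*

*Proof.* Define the *core* of a tooth as the part of it where its sawtooth exceeds $\Delta$. The core of $I$ is a concentric interval of length $(1-\Delta/w_I)|I|$. Since $v>0$ there, it lies inside one tooth $J$ of $v$.

At the midpoint of $I$, we have $v\ge w_I-\Delta>\Delta$. So $w_J\ge w_I-\Delta$, and this midpoint lies in the core of $J$. Since $u>0$ on the core of $J$, that core lies inside $I$. Thus $I$ and $J$ are partners, and $w_I\ge w_J-\Delta$.

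On either side, $I$ extends beyond $J$ by at most $|I|\Delta/(2w_I)$. Likewise, $J$ extends beyond $I$ by at most $|I|\Delta/(2(w_J-\Delta))\le|I|\Delta/w_I$. ∎

*Proof of (2).* We treat general $G$.

**Step 1: cutting the heights into layers.** Choose an admissible sequence for $\mathcal U$, eventually consisting of singletons, such that $\Delta_n(u)=\operatorname{diam}A_n(u)$ satisfies $\sum_n2^n\Delta_n(u)\le2\gamma(\mathcal U)$ for all $u$.

Let $\tau_n=\tau_n(u)$ be the least number $2^j$, $j\in\mathbb Z$, that is at least $K\Delta_n(u)$. Set $\tau_n=0$ if $\Delta_n(u)=0$. For $n\ge1$, put
$$\chi_n(w)=\min(w,\tau_{n-1})-\min(w,\tau_n).$$
This function is $1$-Lipschitz, takes values in $[0,\tau_{n-1}]$, and depends only on the cell $A_n(u)$. Since $0\in\mathcal U$, all heights are at most $\tau_0$. Therefore
$$\sum_Iw_IG(\xi_I)^2=\sum_{n\ge1}R_n(u),\qquad R_n(u)=\sum_I\chi_n(w_I)G(\xi_I)^2.$$
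Only *active* indices, those with $\tau_n<\tau_{n-1}$, contribute. For these, define
$$M_n(u)=\sum_I\big(\chi_n(w_I)+\tau_n\mathbf 1\{w_I>\tau_n/2\}\big).$$
The nonzero $\tau_n$ at active indices are distinct powers of two, so
$$\sum_{n\text{ active}}M_n(u)\le5w(\mathcal U).\tag{7}$$

**Step 2: oscillation within a cell.** Fix an active $n$ and let $A=A_n(u)$. We claim that
$$E\max_{v\in A}|R_n(v)-R_n(u)|\le CK^{-H}M_n(u).\tag{8}$$
If $\tau_n=0$, the cell is a singleton and there is nothing to prove. Otherwise, apply Lemma 8 with $\Delta=\tau_n/K$.

Each tooth $I$ of $u$ with $w_I>\tau_n/2$ has a partner in $v$, whose endpoints are within $2|I|/K$ of those of $I$. Write $J\sim I$ for any interval $J\subset[0,1]$ with this endpoint property. Exchanging $u$ and $v$ in Lemma 8 shows that these partners include every tooth of $v$ of height greater than $\tau_n$. Hence the maximum in (8) is at most
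$$\sum_{I:\,w_I>\tau_n/2}\Big(\chi_n(w_I)\sup_{J\sim I}|G(\xi_J)^2-G(\xi_I)^2|+\frac{\tau_n}K\sup_{J\sim I}G(\xi_J)^2\Big).$$
By (6), $E\sup_{J\sim I}(\xi_J-\xi_I)^2\le CK^{-2H}$. The two suprema in the display therefore have expectations at most $CK^{-H}$ and $C$, respectively. This proves (8).

**Step 3: concentration.** Let $Z_A^+$ and $Z_A^-$ be the maximum and minimum of $R_n(v)$ over $v\in A$. By (8), for every $u\in A$,
$$EZ_A^+-EZ_A^-\le CK^{-H}M_n(u),\qquad EZ_A^+\le CM_n(u).$$
By (5), each $\sqrt{R_n(v)}$ is $\sqrt{2\tau_{n-1}}$-Lipschitz, and hence so are $\sqrt{Z_A^\pm}$. This is the only step that needs $H\le1/2$.

For $x\ge2$, apply (3) to every $Z_A^\pm$ at level $n$, with $y=x2^n$ and $\theta=K^{-H}$. The total failure probability is at most
$$\sum_{n\ge1}4\cdot2^{2^n}e^{-x2^n}\le Ce^{-x}.$$
Since $Z_A^-\le R_n(u)\le Z_A^+$, outside the failure event we have, for all $u$ and all active $n$,
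$$|R_n(u)-ER_n(u)|\le CK^{-H}M_n(u)+CxK^H2^n\tau_{n-1}.$$
Sum over $n$, using (7) and $\sum_n2^n\tau_{n-1}\le8K\gamma(\mathcal U)$. Integrating the tail bound in $x$ gives (2). ∎

## 5. Proofs of Theorem 1 and Corollary 2

Write $u_n=u_{\pi_n}$ and $\mathcal T_N=\{0\}\cup\{u_n:n\ge N\}$. These sets are compact, and their diameters tend to zero.

**Lemma 9.** *(M) holds if and only if $\gamma_1(\mathcal T_N)\to0$.*

*Proof.* Assume (M). We may increase $p_1$ so that $\sum p_m=1$. Move the mass $p_m$ from $u_m$ to a nearest point of $\mathcal T_N$. Let $\mu$ be the average of the resulting measure and the unit mass at $0$.

For $n\ge N$, we have $\mu(B(u_n,4\varepsilon))\ge P_n(\varepsilon)/2$. Also, every ball containing $0$ has measure at least $1/2$. By (T1),
$$\gamma_1(\mathcal T_N)\le C\operatorname{diam}\mathcal T_N+C\sup_{n\ge N}\int_0^{|\pi_n|}\log\frac1{P_n(\varepsilon)}\,d\varepsilon\longrightarrow0.$$

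Conversely, choose $N_1<N_2<\cdots$ and probability measures $\mu_j$ on $\mathcal T_{N_j}$ such that $\operatorname{diam}\mathcal T_{N_j}$ and all the integrals in (T1) are at most $2^{-j}$. Define $(p_m)$ from $\sum_j2^{-j}\mu_j$: discard the mass at $0$, and assign each other atom to one index representing it.

Let $n\ge N_j$ and $\varepsilon<|\pi_n|/2$. The ball $B(u_n,2\varepsilon)$ misses $0$, so $P_n(\varepsilon)\ge2^{-j}\mu_j(B(u_n,2\varepsilon))$. The integrand in (M) is nonincreasing, so the integral is at most twice that over $(0,|\pi_n|/2)$. It is therefore at most $(j+1)2^{-j}$. ∎

*Proof of Theorem 1.* Suppose (M) holds and $H\le1/2$. Apply (2) to $\mathcal T_N$, and let $N\to\infty$ and then $K\to\infty$. This gives
$$E\sup_{n\ge N}|V_2(\pi_n)-1|\to0,\tag{9}$$
which implies almost sure convergence.

Conversely, let the sequence be $(H,2)$-good, for any $H\in(0,1)$. By (T3), $\sup_nV_2(\pi_n)$ is integrable. Dominated convergence gives (9), and then (1) and Lemma 9 give (M). ∎

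*Proof of Corollary 2.* For each $j\ge1$, spread mass $2^{-j}$ uniformly over a minimal $2^{-j}$-net of the sequence. Then
$$\log\frac1{P_n(\varepsilon)}\le\log N(\varepsilon/2)+\log(2/\varepsilon),\tag{10}$$
which proves the first implication.

By the definition of $\gamma_1$, the logarithm of the $\varepsilon$-covering number of $\mathcal T_N$ is at most $C\gamma_1(\mathcal T_N)/\varepsilon$. Finitely many terms do not affect $\limsup_{\varepsilon\to0}\varepsilon\log N(\varepsilon)$. So Lemma 9 gives the second implication.

Finally, suppose $|\pi_n|\,\#\pi_n\le A$ and $\varepsilon\log N(\varepsilon)\to0$. For $2^j\ge M\ge2$, divide $[0,1]$ into $2^j$ equal disjoint cells. Classify the terms having $M$ points by the set of cells they meet. There are at most $(e2^j/M)^M$ classes, each of diameter at most $2^{-j}$. Spread mass $2^{-j}M^{-2}$ uniformly over representatives of the classes, and average these weights with the previous ones.

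For $M=\#\pi_n$ and $\varepsilon\le1/M$, we now have
$$\log\frac1{P_n(\varepsilon)}\le M\log\frac{2e}{\varepsilon M}+\log\frac{4M^2}\varepsilon .$$
Fix $\theta\in(0,1/2)$. As $n\to\infty$, the integral over $(0,\theta/M)$ is at most $C\theta\log(1/\theta)+o(1)$. By (10), the rest of the integral in (M) is at most
$$|\pi_n|\log N\big(\theta|\pi_n|/(2A)\big)+o(1)=o(1).$$
Let $\theta\to0$. ∎

## 6. Proof of Theorem 5

**Part 1.** The case $r=2$ was proved in Section 5. Let $r>2$ and suppose the sequence is $(H,r)$-good. It suffices to show that it is $(H,2)$-good.

Let $X'$ be an independent copy of $X$, and let $0<a<1$. Then $X'+aX$ has the law of $\sqrt{1+a^2}\,X$. Its power sums converge almost surely, and their supremum is integrable by (T3). Conditioning on $X$ and using dominated convergence gives
$$\sum_{I\in\pi_n}|I|F(a\xi_I)\to(1+a^2)^{r/2}m_r\quad\text{a.s.},\qquad F(y)=E|g+y|^r.$$
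The function $F$ is smooth and even, with $F''(0)=r(r-1)m_{r-2}=rm_r$. Hence, for every $\varepsilon>0$,
$$\big|F(y)-m_r-\tfrac12rm_ry^2\big|\le\varepsilon y^2+C_\varepsilon|y|^r.$$
It follows that, almost surely,
$$\tfrac12rm_r\limsup_n|V_2(\pi_n)-1|\le(\varepsilon+C_\varepsilon a^{r-2})\big(1+\sup_nV_r(\pi_n)\big)+Ca^2.$$
Let $a\to0$ along a sequence, and then let $\varepsilon\to0$.

**Part 2.** By Part 1, we may assume (M). Apply (2) with $G=\sqrt{1+F}$, where $F$ ranges over a countable convergence-determining family of $1$-Lipschitz functions with values in $[0,1]$. As in (9), we find that almost surely
$$\sum_{I\in\pi_n}|I|\,\delta_{\xi_I}\ \text{ converges weakly to the standard normal law.}$$
The second moments converge by Theorem 1, which settles $r<2$.

For $r>2$, convergence of the $r$th moments to $m_r$ is now equivalent to uniform integrability:
$$\lim_{A\to\infty}\limsup_nt_n(A)=0,\qquad t_n(A)=\Big(\sum_{I\in\pi_n}|I||\xi_I|^r\mathbf 1\{\xi_I^2>A\}\Big)^{2/r}.$$
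Put $\rho_n(\eta)=\sup_{u\in\mathcal U_n(\eta)}Q_u$. The exponents $q$ and $r/2$ are conjugate, so Hölder's inequality gives $\rho_n(\eta)\le A\eta+t_n(A)$.

In the other direction, the intervals with $\xi_I^2>A$ have total length at most $V_2(\pi_n)/A$. If this is at most $\eta^{r/2}$, any weight supported on them with $\sum|I|b_I^q\le1$ also has $\sum|I|b_I\le\eta$. Duality then gives $t_n(A)\le\rho_n(\eta)$.

Thus the sequence is $(H,r)$-good if and only if $\lim_{\eta\downarrow0}\limsup_n\rho_n(\eta)=0$ almost surely. This is equivalent to
$$\lim_{\eta\downarrow0}\lim_{N\to\infty}E\sup_{n\ge N}\rho_n(\eta)=0.\tag{11}$$
Indeed, (11) implies the almost sure statement by monotonicity. For the converse, use dominated convergence, the bound $\rho_n(\eta)\le V_r(\pi_n)^{2/r}$, and (T3).

Since $w(\mathcal U_n(\eta))\le\eta$, Theorem 4 with $K=8$ shows that (11) is equivalent to (M$_r$).

**Part 3.** Let $\mathcal D_k$ be the finite set of partitions into dyadic intervals of length at least $2^{-k}$. Put $\lambda_k=\gamma(\{u_\pi:\pi\in\mathcal D_k\})$.

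We first show that $\lambda_k\to\infty$, using the classical argument that Brownian paths have unbounded quadratic sums. Take $H=1/2$ and a non-dyadic point $t$. The variables $\xi_I$ over the dyadic intervals containing $t$ form a stationary Gaussian sequence with correlations $2^{-|i-j|/2}$. This sequence is almost surely unbounded.

By Fubini's theorem, for every $A$, the maximal dyadic intervals with $\xi_I^2>A$ almost surely cover almost all of $[0,1]$. Finitely many of them have total length at least $1/2$, and they can be completed to a dyadic partition. Hence $\max_{\mathcal D_k}V_2\uparrow\infty$, and (2) gives $\lambda_k\to\infty$.

For large $k$, let $L=\lceil\lambda_k\log\lambda_k\rceil$. From each $\pi\in\mathcal D_k$, form two partitions:

- $\pi'$, by dividing every interval of $\pi$ into $L$ equal parts;
- $\pi''=L^{-1}\pi\cup\{j/L:1\le j\le L\}$.

Both have mesh at most $1/L$, and both maps are $1/L$-Lipschitz for $d$. This is clear for the second map. For the first, two dyadic partitions differ only inside intervals $I$ that belong to one and are subdivided by the other. Each such $I$ forces their distance to be at least $|I|/2$. After division into $L$ parts, it contributes at most $|I|/(2L)$ to the distance.

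By (T1), each of the two new families has $\gamma\le C(\lambda_k+1)/L$, which tends to zero. By (2), we can choose a subsequence of $k$ along which the Brownian quantities $E\max|V_2-1|$ over these families are summable. Listing the chosen families consecutively gives a $(\frac12,2)$-good sequence, so it satisfies (M).

For any $H$, inequality (1) gives $E\max_{\mathcal D_k}V_2\ge c\lambda_k-1$. Cauchy–Schwarz gives $V_2(\pi')\ge L^{2H-2}V_2(\pi)$. Thus, for $H>1/2$,
$$E\max_\pi V_2(\pi')\ge L^{2H-2}(c\lambda_k-1)\to\infty.$$
For $r>2$ and any $H$, self-similarity and Jensen's inequality give
$$E\max_\pi V_r(\pi'')\ge L^{-1}(c\lambda_k-1)^{r/2}\to\infty.$$
In both cases (T3) shows that $\sup_nV_r(\pi_n)=\infty$ almost surely. ∎

## 7. Proof of Theorem 3

Earlier mesh conditions lose in the exponent because of very large increments when $r>2$, and because of low frequencies when $H>1/2$. We control both on events that do not depend on the partition, so neither enters the union bound over $n$.

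Say that $I$ has *generation* $k$ if $2^{-k-1}<|I|\le2^{-k}$. A *$k$-family* is a set $S$ of non-overlapping intervals of generation $k$ in $[0,1]$. Put
$$D(S)=\sum_{I\in S}|I|\big(|\xi_I|^r-E|\xi_I|^r\big).$$

**Proposition 10.** *There are constants $a,c,C>0$ and events $\Omega_k$, almost surely occurring for all large $k$, such that every deterministic $k$-family $S$ satisfies*
$$P\big(\Omega_k\cap\{|D(S)|>C\varepsilon\}\big)\le2\exp(-c\,\varepsilon^a2^k)\qquad(0<\varepsilon\le1).$$

*Proof.* **Truncation.** Let $p=\max(2,2r)$ and
$$B_k=\sup_S\Big(\sum_{I\in S}|I||\xi_I|^p\Big)^{1/p},$$
where the supremum is over all $k$-families. Each interval of generation $k$ lies in some $[i2^{-k},(i+2)2^{-k}]$, and each of these contains at most four members of $S$. So (6) gives $EB_k^p\le C$.

For $h$ in the Cameron–Martin unit ball, (5) gives
$$\sum_{I\in S}|I|\,\Big|\frac{h(I)}{|I|^H}\Big|^p\le\sum_{I\in S}|I|^{1-2H}h(I)^2\le2\cdot2^{-k\min(1,2-2H)}.$$
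The Lipschitz constant of $B_k$ therefore decays exponentially in $k$. By (T4) and Borel–Cantelli, there is a constant $A$ such that $B_k\le A$ for all large $k$, almost surely. We require $B_k\le A$ on $\Omega_k$.

Let $F(x)=\min(\max(|x|^r,\varepsilon),1/\varepsilon)$. Its Lipschitz constant is at most $r\varepsilon^{-b}$, where $b=|r-1|/r$. Also,
$$\big||x|^r-F(x)\big|\le\varepsilon(1+|x|^{2r}).$$
Replacing $|x|^r$ by $F(x)$ therefore changes $D(S)$ by at most $C\varepsilon$ on $\Omega_k$.

If $H\le1/2$, then (5) shows that $\sum_{I\in S}|I|F(\xi_I)$ is $C\varepsilon^{-b}2^{-k/2}$-Lipschitz. The proposition follows from (T4), with $a=2+2b$.

**Low frequencies.** Let $H>1/2$. In the spectral representation of $X$, let $U_j$ be the smooth process formed by the frequencies $|\omega|\le2^j$. Since $\operatorname{Var}\int\phi\,dX=c\int|\hat\phi(\omega)|^2|\omega|^{1-2H}d\omega$, we have, for $\phi\in L^2[0,1]$,
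$$EU_j'(t)^2\le C2^{2j(1-H)},\qquad \operatorname{Var}\int\phi\,dU_j\le C\|\phi\|_2^2,\tag{12}$$
$$\operatorname{Var}\int\phi\,d(X-U_j)\le C2^{-j(2H-1)}\|\phi\|_2^2.\tag{13}$$
By (12), the variable $2^{-j(1-H)}\|U_j'\|_{L^2[0,1]}$ has bounded mean and is $C2^{-j(1-H)}$-Lipschitz. After enlarging $A$, it is almost surely at most $A$ for all large $j$. On $\Omega_k$ we also require this bound for all $j\ge k/2$.

Set $a=3(1+b)/(1-H)$. Let $\ell\ge0$ be the least integer with $2^{-\ell(1-H)}\le\varepsilon^{1+b}$, so that $2^\ell\le2\varepsilon^{-a/3}$. If $\ell>k/2$, then $\varepsilon^a2^k\le4$, and the proposition is trivial for small $c$.

Otherwise, put $j=k-\ell$ and $\zeta_I=(X-U_j)(I)/|I|^H$. Both on $\Omega_k$ and in expectation,
$$\sum_{I\in S}|I||\xi_I-\zeta_I|\le2^{-k(1-H)}\|U_j'\|_2\le C\varepsilon^{1+b}.$$
So replacing $F(\xi_I)$ by $F(\zeta_I)$ costs at most $C\varepsilon$.

By (13), the covariance matrix of $(\zeta_I)_{I\in S}$ has operator norm at most $C2^\ell$. Hence $\sum|I|F(\zeta_I)$ is $C\varepsilon^{-b}2^{(\ell-k)/2}$-Lipschitz. Now (T4) applies, and $\varepsilon^{2+2b}2^{k-\ell}\ge\frac12\varepsilon^a2^k$ completes the proof. ∎

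Let $S_{n,k}$ be the set of intervals of $\pi_n$ of generation $k$. Let $k_n\to\infty$ be the generation of the longest interval of $\pi_n$. Then
$$V_r(\pi_n)-m_r=\sum_{k\ge k_n}D(S_{n,k}).\tag{14}$$

**Part 1.** Fix $\varepsilon\in(0,1)$. Apply Proposition 10 at generation $k_n+i$, with $\varepsilon/(1+i)^2$ in place of $\varepsilon$. Since $2^{k_n}/\log n\to\infty$, for large $n$ the total failure probability is at most
$$\sum_{i\ge0}2\exp\big(-c\,\varepsilon^a(1+i)^{-2a}2^{k_n+i}\big)\le\sum_{i\ge0}2n^{-2(1+i)}.$$
This is summable in $n$. Almost surely, for large $n$, the events $\Omega_k$ occur for all $k\ge k_n$. Borel–Cantelli and (14) give $\limsup|V_r(\pi_n)-m_r|\le C\varepsilon$ almost surely. Let $\varepsilon\to0$.

**Part 2.** Fix a large integer $M\ge3$. Give an interval $[s,t]$ of generation $k\ge1$ the label $(\lfloor2^{Mk}s\rfloor,\lfloor2^{Mk}t\rfloor)$. All intervals with label $(i,j)$ contain $z=(i+1)2^{-Mk}$ in their interior.

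For nested partitions, the half-open interval of $\pi_n$ containing $z$ decreases with $n$. Its endpoints and length are therefore monotone. So each label occurs in $S_{n,k}$ for a set of consecutive values of $n$. It follows that, as $n$ varies, the set of labels of $S_{n,k}$ takes at most $C2^{2Mk}$ values.

Choose one family for each value. Proposition 10 with $\varepsilon=k^{-2}$, together with Borel–Cantelli, shows that almost surely all chosen families satisfy $|D(S)|\le Ck^{-2}$ for large $k$.

The path of $X$ is Hölder continuous of order $H/2$. So, with a finite random constant $Y$, intervals $I,J$ with the same label satisfy
$$|\xi_I|\le Y2^k,\qquad|\xi_I-\xi_J|\le Y2^{2k-MHk/2},\qquad\big||I|-|J|\big|\le2^{1-Mk}.$$
A $k$-family has at most $2^{k+1}$ members. If $M$ is large in terms of $H$ and $r$, families with the same labels therefore have values of $D$ within $Y'2^{-k}$ of each other, for a finite random $Y'$.

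Thus $\sum_k\sup_n|D(S_{n,k})|<\infty$ almost surely, and (14) gives the result.

**Part 3.** We use the construction of [5]. We may assume $\theta\le1$. Block $k$ consists of all partitions obtained from the grid of step $2^{-k}$ by bisecting any subset of its first $\lfloor\theta2^k\rfloor$ intervals. List the blocks consecutively. An index $n$ in block $k$ satisfies $n\le k2^{\theta2^k}$, so $\limsup|\pi_n|\log n\le\theta$.

The difference between the largest and smallest values of $V_r$ in block $k$ is
$$2^{-k}\sum_I\Big|\tfrac12\big(|\xi_{I'}|^r+|\xi_{I''}|^r\big)-|\xi_I|^r\Big|,$$
where $I$ ranges over those first intervals and $I',I''$ are its halves. By self-similarity and the ergodic theorem for fractional Gaussian noise, this converges in probability to a positive constant. It therefore converges to that constant almost surely along a subsequence. Hence $V_r(\pi_n)$ is almost surely not a Cauchy sequence. ∎

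## 8. Other Gaussian processes

The sufficiency proofs use only upper bounds on covariances. Let $X$ be any continuous centered Gaussian process that satisfies $EX(I)^2\le C|I|^{2H}$ and satisfies (4) with some constant. Then (5) holds with other constants, and (6) follows from the Kolmogorov continuity estimate. The same proofs give $V_r(\pi_n)-EV_r(\pi_n)\to0$ almost surely in each of the following cases:

- $H\le1/2$, $r=2$, and (M) holds;
- $H\le1/2$, $r>0$, and $|\pi_n|=o(1/\log n)$;
- $H\in(0,1)$, $r>0$, and the partitions are nested.

In the last case with $H>1/2$, omit the spectral splitting. By (5), Proposition 10 then holds with $2^{(2-2H)k}$ in place of $2^k$, which is enough for nested sequences.

These hypotheses hold for the integral processes $\int_0^tf\,dX$ of [9, Theorem 21] whenever the local variance function is a multiple of $u^H$. The two covariance bounds come from Theorem 9 and the proof of Theorem 21 there, and Theorem 19 there identifies the limit of the means.
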